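# Completeness of the Quantization Conditions for Anisotropic Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Mermin–Ho relation is inverted for a fluid with any compact gauge group in any smooth gauge field. If the direction vector ranges over an orbit of dimension at least six, every superflow on a compact oriented three-manifold which obeys the monopole quantization condition is produced exactly by a smooth texture. This fails for every smaller orbit. For these an additional quantization of the circulation is obtained in a periodic cell.

## Introduction

The vorticity of an anisotropic superfluid is tied to the texture of its order parameter by the relation of Mermin and Ho [1]. Lindesay and Morrison [2] extended this relation to a fluid with a non-abelian gauge field. For a three-parameter group they derived quantization conditions on closed curves and on spheres, the second being related to that of Blaha [3]. These are necessary conditions on the superflow. Surfaces with handles, and the existence of further conditions, were left open.

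In this paper we shall determine when quantization is also sufficient. Let $2m$ be the dimension of the orbit of the direction vector. It will be shown that monopole quantization is sufficient, for all three-dimensional domains and all gauge fields, if and only if $m\ge3$. The only nontrivial exceptions are therefore the orbits $S^2$, $S^2\times S^2$ and $\mathbb{CP}^2$. Earlier converse results, due to Narasimhan and Ramanan [4], Tischler [5], Gromov [6] and Yoshida [7], concern a vanishing gauge field, and will be compared with the present ones as these are obtained.

## Textures with Local Symmetries

All fields will be smooth. Let a compact connected group $G$ act unitarily on $\mathbb C^N$, with inner product antilinear in the first argument, and let $e$ be a unit highest weight vector. The order parameter takes the values $\psi=e^{i\theta}ge$, $g\in G$. Its direction vector $\ell$ in the Lie algebra $\mathfrak g$ is defined through an invariant scalar product by

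$$(\ell,T)=\operatorname{Im}\langle\psi,T\psi\rangle,\qquad T\in\mathfrak g. \tag{1}$$

This identifies the set of rays $[\psi]$ with an adjoint orbit $X=G/H$. The orbit is a complex submanifold of $\mathbb{CP}^{N-1}$, of complex dimension $m$, with symplectic form $\omega=d\operatorname{Im}\langle\psi,d\psi\rangle$. The direction vector $o$ of $e$ lies in the algebra $\mathfrak h$ of $H$.

The fluid occupies a compact connected oriented three-manifold $M$, possibly with boundary. A gauge field is a connection on a principal $G$-bundle over $M$, written locally as $D=d-W$, with field strength $F=D^2$. A *texture* is a section $\ell$ of the associated bundle with fibre $X$. Its superflow is given, for a local choice of $\psi$, by

$$v=\operatorname{Im}\langle\psi,D\psi\rangle, \tag{2}$$

so that

$$\partial_\mu v_\nu-\partial_\nu v_\mu=2\operatorname{Im}\langle D_\mu\psi,D_\nu\psi\rangle+\operatorname{Im}\langle\psi,F_{\mu\nu}\psi\rangle. \tag{3}$$

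For $SU(2)$ this is the gauged Mermin–Ho relation, Eq. (28) of [2], up to normalization.

A change of phase sends $v$ to $v+d\theta$. A *superflow* will accordingly mean any unitary connection on a line bundle over $M$, taken up to isomorphism. It specifies the vorticity and all circulations modulo $2\pi$. Its Chern class $c(v)\in H^2(M;\mathbb Z)$ is normalized to be represented by $dv/2\pi$. A prescribed $v$ can have the form (2) only if

$$c(v)=c(v_0),\quad\text{where } v_0\text{ is the superflow of some texture }\ell_0. \tag{4}$$

This is the general monopole quantization condition. To make it explicit, suppose that $G$ is simply connected, so that the $G$-bundle is trivial. Let $q\mathbb Z$ be the group of periods of $\omega/2\pi$. Since $X$ is simply connected and $\dim M=3$, every class in $H^2(M;\pi_2X)$ comes from a map $M\to X$. Thus (4) reads $c(v)\in qH^2(M;\mathbb Z)$. In a region of $\mathbb R^3$ or a periodic cell there is no torsion, and this becomes

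$$\oint_S dv\in2\pi q\,\mathbb Z \tag{5}$$

for closed oriented surfaces $S$ of every genus. This corresponds to Eq. (48) of [2].

It is convenient to write (2) near a given texture. The group $H$ acts on $e$ by a character $\chi$, and on $T_oX\subset e^\perp$ by $h\cdot\xi=\chi(h)^{-1}h\xi$. For small $\xi\in T_oX$ there are order parameters $\Psi(\xi)$ with

$$\Psi(0)=e,\qquad \Psi(h\cdot\xi)=\chi(h)^{-1}h\Psi(\xi),\qquad \operatorname{Im}\langle\Psi,d\Psi\rangle=\operatorname{Im}\langle\xi,d\xi\rangle. \tag{6}$$

To obtain them, take an $H$-equivariant Darboux chart at $o$ [8] and lift it so that $\langle e,\Psi\rangle>0$. The two forms in (6) then differ by the differential of an invariant function, which is removed by a phase. Differentiating the second equation and using the third gives

$$\operatorname{Im}\langle\Psi,T\Psi\rangle=\operatorname{Im}\langle e,Te\rangle+\operatorname{Im}\langle\xi,T\cdot\xi\rangle,\qquad T\in\mathfrak h. \tag{7}$$

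Now choose local gauges in which $\ell_0=o$, and split $W=W_\parallel+W_\perp$ along $\mathfrak h$ and its orthogonal complement. The spaces $T_oX$ form a Hermitian bundle $V$ of rank $m$ over $M$, with connection $\nabla=d-W_\parallel\cdot$.

A small section $\xi$ of $V$ and a real function $\varphi$ define $\psi=e^{i\varphi}\Psi(\xi)$. By (6) this gives a global texture, and $e\mapsto\psi$ identifies its line bundle with that of $\ell_0$. From (6) and (7) its superflow is

$$v_0+d\varphi+\operatorname{Im}\langle\xi,\nabla\xi\rangle+R(x,\xi),\qquad R=-\operatorname{Im}\langle\Psi(\xi),W_\perp\Psi(\xi)\rangle. \tag{8}$$

The form $R$ is gauge invariant, contains no derivative of $\xi$, and vanishes at $\xi=0$.

When (4) holds, the line bundles of $v$ and $v_0$ may be identified, and $a=v-v_0$ is an ordinary one-form. The equation to be solved is then

$$\operatorname{Im}\langle\xi,\nabla\xi\rangle+R(x,\xi)=a-d\varphi. \tag{9}$$

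## Superflows on Large Orbits

It will be assumed that $m\ge3$ and that (4) holds. The manifold may be taken to be closed, since the bundles and fields extend to its double.

The solution will consist of three waves of small amplitude and rapidly winding phase, a device which goes back to Nash [9]. Three waves cannot in general be independent everywhere. Their phases must have critical points, and the topology of $V$ may force one amplitude to vanish. The gauge field will be removed in the missing direction on both sets, after which (9) becomes algebraic.

To begin, the polarizations will be chosen. A complex bundle of rank at least two over $M$ has a nowhere vanishing section. Hence $V$ has two orthonormal sections $e_1,e_2$. A generic section of their orthogonal complement vanishes on a link $L$, which is empty if $m>3$. The link may be moved by an isotopy. Let $\Sigma$ be the boundary of a small ball disjoint from $L$.

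The phases are supplied by Eliashberg's folding theorem ([10]; see also [6], §2.1.3), in the following form.

> If a nonempty closed surface $\Sigma$ is the common boundary of two complementary regions of a closed connected orientable three-manifold $M$, there is a map $\Theta:M\to\mathbb R^3$ which is a local diffeomorphism off $\Sigma$ and has a fold along $\Sigma$.

At a fold, $\Theta$ is $(x,y,z)\mapsto(x,y,z^2)$ in suitable coordinates of source and target.

Off $\Sigma$, let $Y_1,Y_2,Y_3$ be the frame dual to $d\Theta_1,d\Theta_2,d\Theta_3$. After a small isotopy, $L$ is nowhere tangent to $Y_3$. Define a vector field $Y$ near $\Sigma\cup L$ by taking $Y=Y_3$ near $L$, and by extending a nonzero section of $\ker d\Theta$ near $\Sigma$.

Let $A$ consist of $\Sigma$ and of thin annuli which contain $L$ and are transverse to $Y$. The flow of $Y$ gives an embedded collar

$$U=A\times(-3\delta,3\delta),\qquad Y=\partial_z, \tag{10}$$

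with coordinates $(w,z)$. Fix an open set $A'\Subset A$ containing $\Sigma\cup L$, and put $U'=A'\times(-\delta,\delta)$. The parts of $U$ and $U'$ around $L$ will be denoted by $U_L$ and $U'_L$.

Next the reference texture will be adjusted. Parallel transport along $Y$ gives a gauge on $U$ with $W(Y)=0$. Let $\kappa$ be a cutoff function, compactly supported in $U$ and equal to one on $U'$. In this gauge, replace $\ell_0$ and the tangent vectors $e_1,e_2$ by their compositions with

$$\rho(w,z)=\big(w,(1-\kappa)z\big). \tag{11}$$

The texture moves by $O(\delta)$. All bundles are pulled back by a map homotopic to the identity, so (4) is preserved. From now on $\ell_0,v_0,a$ and $V$ refer to the adjusted texture.

On $U'$ the fields $\ell_0,e_1,e_2$ are independent of $z$. The gauge transformations which bring $\ell_0$ to $o$ may therefore be taken independent of $z$, and they preserve $W(Y)=0$. Consequently

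$$R(x,\xi)(Y)=0,\qquad \nabla_Ye_1=\nabla_Ye_2=0\qquad\text{on }U'. \tag{12}$$

The complement of $e_1,e_2$ still has a unit section $e_3$ over $M\setminus L$. By changing its phase near $\Sigma$, one arranges that $\langle e_3,\nabla_Ye_3\rangle=0$ on $\Sigma$.

Choose a function $0\le\lambda\le1$ which vanishes near $L$, with $1-\lambda$ compactly supported in $U'_L$. Define

$$(u_1,u_2,u_3)=(e_1,e_2,\lambda e_3),\qquad \eta_j=|u_j|^2\,d\Theta_j. \tag{13}$$

These are smooth on all of $M$.

A one-form $\beta$ will be called *admissible* if $\beta(Y)=0$ on $\Sigma\cup U'_L$. Such a form has the expansion

$$\beta=\sum_{j=1}^3\beta(Y_j)\,\eta_j. \tag{14}$$

Off $\Sigma$ this holds because $\beta(Y_3)=0$ wherever $\lambda\neq1$. The coefficients extend smoothly across $\Sigma$. Indeed, in fold coordinates the $dz$ component of $\beta$ vanishes at $z=0$, so that $\beta$ is a smooth combination of $dx$, $dy$ and $d(z^2)$. If $\beta$ depends smoothly on parameters, so do its coefficients.

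The linear part of the problem is to find $\varphi$ such that

$$a-d\varphi=\sum_jp_j^0\,\eta_j,\qquad p_j^0\ge1. \tag{15}$$

Integrating $a(Y)$ in $z$ and cutting off gives a function $\varphi_0$ for which $a-d\varphi_0$ is admissible. It remains to make the coefficients positive.

Let $\mu(z)\ge0$ have support in $(\delta,2\delta)$ and integral one. On $U_L$ put

$$b_3=1+\mu(z)\int_{-3\delta}^{3\delta}(1-\lambda^2)\,dz',\qquad f_0=\Theta_3+\int_{-3\delta}^{z}(b_3\lambda^2-1)\,dz'. \tag{16}$$

Since $\lambda=1$ on the support of $\mu$, the last integrand has zero total integral on each line of constant $w$. Thus $b_3$ and $f_0$ extend smoothly to $M$ as $1$ and $\Theta_3$.

The form $df_0-b_3\eta_3$ has compact support in $U_L$ and annihilates $Y_3$. It is therefore a combination of $\eta_1$ and $\eta_2$. For large $C$, the function $f=f_0+C(\Theta_1+\Theta_2)$ satisfies

$$df=\sum_jb_j\eta_j,\qquad b_j\ge1. \tag{17}$$

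Then $\varphi=\varphi_0-C'f$ gives (15) for large $C'$.

With this $\varphi$ fixed, set

$$\xi=k^{-1/2}\sum_j\sqrt{p_j}\;e^{ik\Theta_j}u_j, \tag{18}$$

where $k$ is large and the $p_j$ are positive functions. The $u_j$ are orthogonal, so derivatives of the $p_j$ contribute only to the real part of $\langle\xi,\nabla\xi\rangle$. One has exactly

$$\operatorname{Im}\langle\xi,\nabla\xi\rangle=\sum_jp_j\eta_j+\frac1k\sum_{i,j}\sqrt{p_ip_j}\;\operatorname{Im}\Big(e^{ik(\Theta_j-\Theta_i)}\langle u_i,\nabla u_j\rangle\Big). \tag{19}$$

For $(i,j)\ne(3,3)$, the form $\langle u_i,\nabla u_j\rangle$ is admissible by (12) and the unitarity of $\nabla$.

The remaining term is $k^{-1}p_3\lambda^2\sigma$. Here $\sigma$ is $\operatorname{Im}\langle e_3,\nabla e_3\rangle$, multiplied by a cutoff which vanishes near $L$ and equals one on the support of $\lambda$. Since $\sigma(Y)=0$ on $\Sigma$, this term also has a smooth expansion:

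$$\lambda^2\sigma=\lambda^2\sigma(Y_1)\,\eta_1+\lambda^2\sigma(Y_2)\,\eta_2+\sigma(Y_3)\,\eta_3. \tag{20}$$

Finally, (12) and (14) give $R=\sum R_j(x,\xi)\eta_j$, with $R_j$ smooth and $R_j(x,0)=0$.

Collecting coefficients, Eq. (9) is satisfied if

$$p_j+\epsilon_j(x,p;k)=p_j^0(x),\qquad j=1,2,3. \tag{21}$$

The $\epsilon_j$ are smooth in $(x,p)$ and involve no derivatives of $p$. On $|p-p^0(x)|\le\frac12$, both $\epsilon$ and $\partial\epsilon/\partial p$ are $O(k^{-1/2})$, uniformly in $x$.

For large $k$ the map $p\mapsto p^0-\epsilon$ is therefore a contraction of this ball. Its unique fixed point is smooth in $x$ by the implicit function theorem. This solves (9), with $|\xi|=O(k^{-1/2})$. Taking first $\delta$ small and then $k$ large, one obtains the following.

**Theorem 1.** *Let $m\ge3$. Let $M$ be a compact oriented three-manifold with any gauge field, and let $v$ satisfy (4). Then there are smooth textures, arbitrarily close to $\ell_0$ in the uniform norm, whose superflow is exactly $v$.*

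The time components of (3) can be included if $m\ge4$. On $M\times[0,T]$ the bundle $V$ then has three orthonormal sections $e_0,e_1,e_2$, and a fourth off $L\times[0,T]$. One treats $e_0$ in the same way as $e_1$, gives it the phase $\Theta_0=t$, and counts $t$ among the coordinates $w$. Equations (10)–(21) are unchanged except for the additional index. Thus for $m\ge4$ the theorem holds for superflows and gauge fields prescribed on $M\times[0,T]$.

For $W=0$ and $G=SU(4)$, Theorem 1 says that every $U(1)$ connection on $M$ is induced from $\mathbb{CP}^3$, that is, by a wave function with four components. The general bound of [4] is twenty-eight components in this case. Reference [5] gives the corresponding existence theorem for two-forms.

The closest earlier result is Gromov's theory of symplectic immersions ([6], §3.4.2). For $W=0$ it gives immersions with $\ell^*\omega=dv$ when a corresponding injective bundle map exists. That hypothesis is automatic for $m\ge4$, but not for $m=3$.

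For example, take a flat superflow on the lens space $L(5,1)$ whose class generates $H^2=\mathbb Z_5$. An immersion into $\mathbb{CP}^3$ inducing it would be Lagrangian, so that $\ell^*T\mathbb{CP}^3\cong TM\otimes\mathbb C$ would be trivial. But the first Chern class of this bundle is $\pm4c(v)\ne0$. Theorem 1 covers such cases, and for every $m\ge3$ it allows the non-abelian term in (3).

## Quantization Equations for Small Orbits

For $m\le2$ there is a further condition, even when all monopole numbers vanish. Let $M=\mathbb R^3/\mathbb Z^3$ and $W=0$, and let $v$ be a closed one-form. Condition (4) holds with constant $\ell_0$. Denote by $\Gamma(n)$ the circulation along the cycle $n\in\mathbb Z^3$, and put

$$\Lambda=\{n:\Gamma(n)\in2\pi\mathbb Z\}. \tag{22}$$

It will be assumed that, for some $\gamma,\tau>0$,

$$\operatorname{dist}\big(\Gamma(n),2\pi\mathbb Z\big)\ge\gamma|n|^{-\tau}\qquad(n\notin\Lambda). \tag{23}$$

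Almost every uniform flow satisfies (23) with $\Lambda=0$. By Liouville's inequality, one example is $v=2\pi(\sqrt2\,dx+\sqrt3\,dy+\sqrt5\,dz)$.

Yomdin's form of Sard's theorem [11] will be used:

> Under a $C^\infty$ map from a closed ball into Euclidean space, the image of the set where the rank is at most $r$ has upper box dimension at most $r$.

Suppose that $v=\operatorname{Im}\langle\psi,d\psi\rangle$, with texture $\ell$. It will first be shown that each $y\in X$ has a neighborhood $O$ such that every loop in $\ell^{-1}(O)$ has its class in $\Lambda$.

Let $Z=\ell^{-1}(y)$. In the coordinates (6), centered at $y$, one has near $Z$

$$v=d\varphi+\alpha,\qquad \alpha=\operatorname{Im}\langle\xi,d\xi\rangle. \tag{24}$$

Here $\varphi$ is defined modulo $2\pi$, while $\alpha$ is closed and vanishes on $Z$. Cover $Z$ by finitely many small balls $B_i$, on whose closures (24) holds and $\alpha=dg_i$. The sets $g_i(Z\cap\bar B_i)$ consist of critical values, and so have box dimension zero.

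Fix $0<s<1/(\tau+2)$. The open $\varepsilon$-neighborhoods of these sets have altogether $O(\varepsilon^{-s})$ component intervals $I$, each of length $O(\varepsilon^{1-s})$. The corresponding open sets $B_i\cap g_i^{-1}(I)$ cover $Z$. Along a straight segment joining two points of one such set, the integral of $\alpha$ is $O(\varepsilon^{1-s})$.

Mark a point in each nonempty set. Whenever two sets meet, join their marked points by two segments through a common point, and regard this as an edge of a graph. Every loop in the union of the sets is homologous in $M$ to a sum of simple cycles of this graph. A simple cycle has $O(\varepsilon^{-s})$ edges. Its class $n$ therefore satisfies

$$|n|=O(\varepsilon^{-s}),\qquad \operatorname{dist}\big(\Gamma(n),2\pi\mathbb Z\big)=O(\varepsilon^{1-2s}). \tag{25}$$

Since $1-2s>s\tau$, Eq. (23) forces $n\in\Lambda$ when $\varepsilon$ is small. By compactness the union of the sets contains some $\ell^{-1}(O)$, which proves the assertion.

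Now $\ell^*\omega=dv=0$, so $d\ell$ has rank at most $m$ everywhere. Hence $\ell(M)$ has box dimension, and thus covering dimension, at most $m$. Every open cover of such a compact set has a finite open refinement consisting of $m+1$ families, each of pairwise disjoint sets [12]. Applying this to the neighborhoods $O$ and taking preimages gives an open cover

$$M=M_0\cup\dots\cup M_m, \tag{26}$$

in which every loop of each $M_j$ has its class in $\Lambda$.

By the Smith normal form there is a basis $n_1,n_2,n_3$ of $\mathbb Z^3$ such that $\Lambda$ is generated by the $d_in_i$, with $d_i\ge0$ and $d_1\mid d_2\mid d_3$. Suppose that $d_{3-m}\neq1$. Then some prime $p$ divides the last $m+1$ of the $d_i$. The corresponding coordinates modulo $p$ are independent classes $\zeta_0,\dots,\zeta_m\in H^1(M;\mathbb Z_p)$ which vanish on $\Lambda$.

The cup product argument of Lusternik–Schnirelmann theory now applies. Each $\zeta_j$ comes from $H^1(M,M_j;\mathbb Z_p)$, so their product vanishes by (26). This is impossible, because the cohomology of the torus is an exterior algebra. Therefore $d_{3-m}=1$, and

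$$\oint_{n_i}v=2\pi N_i,\qquad N_i\in\mathbb Z,\qquad i=1,\dots,3-m. \tag{27}$$

Conversely, suppose that (27) holds in some basis. Then $v=d\varphi+\sum_{j=1}^ma_j\,dx_j$, where $\varphi$ is defined modulo $2\pi$, the $a_j$ are constants, and the $x_j$ are dual to the remaining basis vectors. For a large integer $k$, put

$$\xi_j=\Big(\frac{|a_j|}{2\pi k}\Big)^{1/2}\exp\big(2\pi ik\operatorname{sgn}(a_j)\,x_j\big). \tag{28}$$

By (6), the order parameter $e^{i\varphi}\Psi(\xi)$ has superflow $v$. This proves the following.

**Theorem 2.** *Let $m\le2$ and $W=0$. An irrotational flow in a periodic cell which satisfies (23) is the superflow of a smooth texture if and only if its circulation is quantized along $3-m$ members of some basis of the lattice. In particular, the bound $m\ge3$ in Theorem 1 cannot be lowered for any orbit.*

For $m=0$, Eq. (27) is the Onsager–Feynman condition of $^4$He. Each complex dimension of the orbit releases one circulation, and none remains quantized at $m=3$.

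For $m=1$ a local obstruction at zeros of the vorticity was already known [13]. For $m=2$ the obstruction found here is global, since two Clebsch pairs represent any velocity field in a Euclidean region [7]. The integration along $Y$ used to obtain $\varphi_0$ above is the elementary step behind that representation.

## Conclusion

For a compact gauge group, monopole quantization characterizes the superflows on all compact oriented three-manifolds, in all gauge fields, precisely when the orbit of the direction vector has dimension at least six. As a special case, four is the least number of components with which a wave function can carry every abelian connection on such manifolds.

These statements are kinematic, and the textures constructed need not minimize a free energy. A criterion for general flows on the three exceptional orbits has not been obtained. Nor has it been decided whether (23) can be dropped, or whether $m=3$ suffices when the time component is also prescribed.
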